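\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.2cm,right=2.2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title[The nearly critical Hartree equation]{Blow-up and uniqueness of positive solutions to the nearly critical Hartree equation}
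\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, as $\ep\to0$, all positive solutions of
\[
-\Delta u=(|x|^{-\mu}\ast u^{p-\ep})u^{p-1-\ep}\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,\qquad p=\tfrac{2n-\mu}{n-2},
\]
in a smooth bounded domain of $\R^n$, for every $n\ge3$ and every $\mu\in(0,n)$. No assumption is made on the energy. We show that the energy is bounded and that blow-up occurs at finitely many interior points, each carrying one bubble. If $\mu<n-2$, there is only one such point, whatever the domain, and this threshold is sharp. Blow-up rates and locations are critical points of an explicit function, and each nondegenerate critical point corresponds to exactly one family of solutions. In a convex domain the solution is unique for small $\ep>0$. For least energy solutions, the results answer a question of Cingolani, Yang and Zhao, who treated $\mu=n-2$ and $n=3,4,5$.
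\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and main results}
This paper deals with the Dirichlet problem
\begin{equation}\label{P}
\left\lbrace
\begin{aligned}
&-\Delta u=(|x|^{-\mu}\ast u^{p-\ep})u^{p-1-\ep}&&\text{in }\Om,\\
&u>0&&\text{in }\Om,\\
&u=0&&\text{on }\partial\Om.
\end{aligned}
\right.
\end{equation}
Throughout, $\Om\subset\R^n$ is a smooth bounded domain, $n\ge3$, $0<\mu<n$, $p=\frac{2n-\mu}{n-2}$, and $\ep\ge0$ is small. Solutions belong to $C^2(\overline\Om)$ and are extended by zero. When $\ep>0$, every weak solution in $H^1_0(\Om)$ has this regularity, by the usual subcritical bootstrap.

The local model for \eqref{P} is $-\Delta u=u^{\frac{n+2}{n-2}-\ep}$. Its least energy solutions were analyzed in balls by Atkinson and Peletier \cite{AP} and Brezis and Peletier \cite{BP}, and in general domains by Han \cite{Han}, Rey \cite{Rey89} and Wei \cite{Wei}. Bahri, Li and Rey \cite{BLR} and Rey \cite{Rey99} characterized solutions with several bubbles in terms of the Green function. In convex domains, Grossi and Takahashi \cite{GT} excluded multiple bubbles, and Li, Wei and Zou \cite{LWZ} proved uniqueness.

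For \eqref{P}, the known asymptotic results assume that there is a single bubble. For $\mu<\min\{n,4\}$, Chen and Wang \cite{CW} showed that such a bubble sits at a critical point of the Robin function, and they constructed solutions of this type. Cingolani, Yang and Zhao \cite{CYZ} found the blow-up rate, the location and a second order expansion of least energy solutions when $\mu=n-2$ and $n=3,4,5$. They asked in \cite[Remark 1.6]{CYZ} whether their results persist for $\mu=n-2$, $n\ge6$, and for the other values $\mu\le4$. Related work concerns the linearized problem \cite{CCYZ}, a fractional analogue \cite{BCYZ}, supercritical exponents \cite{Gao}, and local uniqueness for the Brezis--Nirenberg version \cite{SYZ}.

We answer this question for all $n$ and $\mu$, and we also remove the restriction on the energy. This reveals a threshold at $\mu=n-2$ which has no counterpart in the local problem.

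To state the results, let
\[
U(y)=(1+b|y|^2)^{-\frac{n-2}2},\qquad
b=\Big(\frac{\pi^{n/2}\,\Gamma(\frac{n-\mu}2)}{n(n-2)\,\Gamma(n-\frac\mu2)}\Big)^{\frac2{n+2-\mu}}.
\]
This is the solution of
\begin{equation}\label{limit}
-\Delta U=(|y|^{-\mu}\ast U^p)U^{p-1}\quad\text{in }\R^n
\end{equation}
with $U(0)=\max U=1$. With $\omega_n=|\mathbb S^{n-1}|$, put
\[
A=\int_{\R^n}(-\Delta U)=(n-2)\omega_nb^{-\frac{n-2}2},\qquad
E=\int_{\R^n}|\nabla U|^2=n(n-2)\pi^{\frac n2}\frac{\Gamma(n/2)}{\Gamma(n)}\,b^{-\frac{n-2}2}.
\]
We write the Green function and the Robin function of $\Om$ as
\[
G=\Phi-H,\qquad\Phi(x,y)=\frac1{(n-2)\omega_n|x-y|^{n-2}},\qquad R(x)=H(x,x)>0.
\]
Thus $R=-\phi$ in the notation of \cite{CYZ}. Set
\[
\cG=G+\frac1p\Phi\quad\text{if }\mu=n-2,\qquad\cG=G\quad\text{otherwise}.
\]
Let $\mathcal O_k$ be the set of $\ba=(t,\xi)\in(0,\infty)^k\times\Om^k$ with distinct $\xi_1,\dots,\xi_k$. For $\kappa\ge0$ define
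\[
\Psi_{k,\kappa}(\ba)=\frac12\sum_it_i^2R(\xi_i)-\sum_{i<j}t_it_j\,\cG(\xi_i,\xi_j)-\frac{\kappa E}p\sum_i\log t_i,
\qquad G_\ba=\sum_it_iG(\cdot,\xi_i),
\]
and let $\Psi_k=\Psi_{k,1}$. The scale attached to a height $M>0$ is
\[
\la(M)=M^{\frac{2(p-1-\ep)}{n+2-\mu}}.
\]
Finally, $Pw\in H^1_0(\Om)$ denotes the solution of $\Delta Pw=\Delta w$.

\begin{thm}\label{T1}
Let $n\ge3$ and $0<\mu<n$. For small $\ep\ge0$, the solutions of \eqref{P} are bounded in $H^1_0(\Om)$ by a constant depending only on $n,\mu,\Om$.

Let $u_\ep$ be any solutions along a sequence $\ep\to0$, $\ep\ge0$, and let $M_\ep=\|u_\ep\|_\infty$. Along a subsequence, either $u_\ep$ converges in $C^2(\overline\Om)$ to a solution of \eqref{P} with $\ep=0$, or $M_\ep\to\infty$ and there are $k\ge1$, $\ba=(t,\xi)\in\mathcal O_k$ and $\kappa\in[0,\infty)$ with the following properties.
\begin{itemize}
\item[$(a)$] $|\nabla u_\ep|^2\rightharpoonup E\sum_i\delta_{\xi_i}$, and $M_\ep u_\ep\to G_\ba$ in $L^1(\Om)$ and in $C^{1,\alpha}_{loc}(\overline\Om\setminus\{\xi_1,\dots,\xi_k\})$, $0<\alpha<1$.
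\item[$(b)$] There are local maximum points $x_i\to\xi_i$ of $u_\ep$ whose heights $M_i=u_\ep(x_i)$ satisfy $M_i/M_\ep\to A/t_i$, and
\[
u_\ep=(1+o(1))\sum_iPU_i\quad\text{uniformly in }\Om,\qquad U_i(x)=M_iU\big(\la(M_i)(x-x_i)\big).
\]
\item[$(c)$] $\ep M_\ep^2\to\kappa$, and $\ba$ is a critical point of $\Psi_{k,\kappa}$. If $k=1$ or $\Om$ is star-shaped, then $\kappa>0$.
\item[$(d)$] If $\mu<n-2$, or if $\Om$ is convex, then $k=1$.
\end{itemize}
\end{thm}

A \emph{least energy solution} is a solution which minimizes
\begin{equation}\label{quot}
\frac{\int_\Om|\nabla u|^2}{\big[\int_\Om(|x|^{-\mu}\ast|u|^{p-\ep})|u|^{p-\ep}\big]^{1/(p-\ep)}}
\end{equation}
in $H^1_0(\Om)\setminus\{0\}$. For $\ep=0$ the infimum is $C_{HLS}=E^{1-1/p}$, and it is not attained \cite[Lemma 1.3]{GY}. The hypothesis in \cite{CYZ} is that \eqref{quot} tends to $C_{HLS}$ along $u_\ep$, which is equivalent to $\int|\nabla u_\ep|^2\to E$. The next two theorems extend \cite[Theorems 1.1--1.5]{CYZ} to the whole range of parameters. The constants are computed for the normalization $U(0)=1$.

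\begin{thm}\label{T2}
Let $u_\ep$ solve \eqref{P} with $\ep\to0^+$. Assume one of the following:
\begin{itemize}
\item[$(i)$] $\limsup\int_\Om|\nabla u_\ep|^2\le E$, as is the case for least energy solutions;
\item[$(ii)$] $\mu<n-2$ and $M_\ep\to\infty$;
\item[$(iii)$] $\Om$ is convex.
\end{itemize}
Then, along a subsequence, $u_\ep$ blows up as in Theorem \ref{T1} at a single point $x_0\in\Om$. Moreover $\nabla R(x_0)=0$, and
\[
\ep M_\ep^2\to\kappa=\frac{pA^2}ER(x_0),\qquad M_\ep u_\ep\to A\,G(\cdot,x_0),\qquad
\frac{u_\ep}{\sqrt\ep}\to\sqrt{\frac E{pR(x_0)}}\,G(\cdot,x_0).
\]
For least energy solutions, $R(x_0)=\min_\Om R$.
\end{thm}

Write $I[h]=|x|^{-\mu}\ast h$ and
\[
\cL w=pI[U^{p-1}w]U^{p-1}+(p-1)I[U^p]U^{p-2}w.
\]

\begin{thm}\label{T3}
In the situation of Theorem \ref{T2}, let $x_\ep$ be the maximum point of $u_\ep$ and $\la=\la(M_\ep)$. Then, uniformly for $y\in\la(\Om-x_\ep)$,
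\[
M_\ep^{-1}u_\ep(x_\ep+y/\la)=U(y)+\la^{2-n}\big[\phi_0(y)-AH(x_\ep,x_\ep+y/\la)+o(1)\big].
\]
Here $\phi_0$ is the unique solution of
\[
-\Delta\phi_0=\cL\big(\phi_0-AR(x_0)\big)-\kappa\big(I[U^p\log U]+I[U^p]\log U\big)U^{p-1}\quad\text{in }\R^n
\]
which vanishes at infinity and satisfies $\phi_0(0)=AR(x_0)$, $\nabla\phi_0(0)=0$.
\end{thm}

Theorem \ref{T1} has a converse. Call $k\geq1$ \emph{admissible} if $k=1$ or $\mu\ge n-2$.

\begin{thm}\label{T4}
Let $k$ be admissible, and let $\ba$ be a nondegenerate critical point of $\Psi_k$. For all small $\ep>0$ there is a solution $u_\ep^\ba$ of \eqref{P} such that $\ep^{-1/2}u^\ba_\ep\to G_\ba$ in $L^1(\Om)$. Every sequence of solutions with this property eventually coincides with $u^\ba_\ep$.
\end{thm}

Together, the two theorems allow us to count the solutions and to show that the threshold $n-2$ is optimal.

\begin{thm}\label{T5}
Let $n\ge3$ and $0<\mu<n$.
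\begin{itemize}
\item[$(a)$] If $\Om$ is convex, then \eqref{P} has exactly one solution for every small $\ep>0$.
\item[$(b)$] Let $\Om$ be star-shaped, and assume that the critical points of $\Psi_k$ are nondegenerate for all admissible $k$. Then their total number, up to permutations of the indices, is finite and equals the number of solutions for every small $\ep>0$. In particular, if $\mu<n-2$ and $R$ is a Morse function, the number of solutions is the number of critical points of $R$.
\item[$(c)$] If $\mu\ge n-2$, then for every $k$ there is a smooth bounded domain in which a family of solutions blows up at exactly $k$ points.
\end{itemize}
\end{thm}

The reason for the threshold is that two bubbles of scale $\la$ attract each other in two ways: at order $\la^{2-n}$ through the Green function, and at order $\la^{-\mu}$ through the Riesz kernel. The boundary can only balance terms of order $\la^{2-n}$.

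The main step is a universal bound for $\|\Delta u\|_{L^1}$, Proposition \ref{L1}. It is a Harnack inequality of Schoen's type. We prove it by moving spheres, as Li and Zhang \cite{LZ} did for local equations; see \cite{JX} for integral equations. The same comparison lemma gives boundary estimates in the spirit of \cite{FLN}; compare \cite{BCYZ}. The decay estimate then follows by an elementary iteration. For Theorem \ref{T4} we use weighted sup norms as in \cite{DFM}. The use of Pohozaev identities to remove the Lagrange multipliers and to prove local uniqueness goes back to the works \cite{PWY,CPY} and their references. Since our norms measure relative errors, the case $p<2$, that is $\mu>4$, needs no separate treatment.

\begin{Rem}
Taking $\ep=0$ in Theorem \ref{T1} shows that, for $\mu<n-2$, the set of solutions of the critical problem is compact in $C^2(\overline\Om)$ in every domain. The case $\kappa=0$ requires $\mu\ge n-2$, $k\ge2$ and a domain which is not star-shaped. It also appears as an alternative in \cite{BLR}, and we do not decide whether it occurs.
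\end{Rem}

\subsection{Structure of the paper}
Section \ref{S2} contains the universal bound and the decay estimate. In Section \ref{S3} a Pohozaev-type identity is used to separate the bubbles and to compute their interaction. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S4}, Theorem \ref{T4} in Section \ref{S5}, and Theorem \ref{T5} in Section \ref{S6}. The appendix states the classification and nondegeneracy theorems that we quote, and proves three auxiliary lemmas.

\subsection{Notations}
We usually drop the index $\ep$ and pass to subsequences without comment. The positive constants $c,C$ do not depend on the index of the sequence, and $f\approx g$ means $cg\le f\le Cg$. We write $d(x)=\dist(x,\partial\Om)$, $\nu$ for the outer normal, $\langle y\rangle=1+|y|$, and
\[
q=p-\ep,\qquad K(x,y)=|x-y|^{-\mu},\qquad F(u)=I[u^q]u^{q-1},\qquad G[g]=\int_\Om G(\cdot,y)g(y)\,dy.
\]
The symbol $\iint Q\varphi\psi$ stands for $\iint Q(x,y)\varphi(x)\psi(y)\,dx\,dy$. We put $Y_0=\frac{n-2}2U+y\cdot\nabla U$ and $Y_l=\partial_lU$ for $1\le l\le n$. We fix $\sigma=\frac12\min\{1,n-\mu\}$ and assume $\tau:=(n-2)\ep\le\sigma$. Then $q>1$ and
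\begin{equation}\label{expo}
(n-2)q=2n-\mu-\tau\ge n+\sigma,\qquad\mu+(n-2)(q-1)=n+2-\tau\ge n+\sigma.
\end{equation}

\section{Decay estimate of rescaled solutions}\label{S2}
In this section $u$ is any solution of \eqref{P}, and
\[
V=I[u^q],\qquad f=Vu^{q-1},\qquad M=\max u,\qquad\la=\la(M).
\]

\subsection{Comparison with Kelvin transforms}
Fix a center $z\in\R^n$ and take it as the origin. For $r>0$ let
\[
x^r=\frac{r^2x}{|x|^2},\qquad u_r(x)=\Big(\frac r{|x|}\Big)^{n-2}u(x^r),\qquad V_r(x)=\Big(\frac r{|x|}\Big)^\mu V(x^r).
\]
By \eqref{expo},
\begin{equation}\label{kel1}
-\Delta u_r=(r/|x|)^\tau V_ru_r^{q-1}\quad\text{in }\{u_r>0\}.
\end{equation}
Substituting $y\mapsto y^r$ in the integral over $B_r$ gives, for $|x|>r$,
\begin{equation}\label{kel2}
V(x)-V_r(x)=\int_{|y|>r}k_r(x,y)\big(u^q-(r/|y|)^\tau u_r^q\big)\,dy\ge\int_{|y|>r}k_r(x,y)(u^q-u_r^q)\,dy,
\end{equation}
where
\begin{equation}\label{kr}
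k_r(x,y)=|x-y|^{-\mu}-\Big(|x-y|^2+\frac{(|x|^2-r^2)(|y|^2-r^2)}{r^2}\Big)^{-\mu/2}.
\end{equation}
Note that $0<k_r\le K$ for $|x|,|y|>r$.

\begin{lem}\label{sph}
Let $D\subset\Om$ be open, $D_r=D\setminus\overline B_r$ and $r_1>0$. Suppose that for all $0<r\le r_1$:
\begin{itemize}
\item[$(i)$] $u_r\le u$ on $\partial D\setminus B_r$;
\item[$(ii)$] $\int_{\R^n\setminus(D\cup B_r)}k_r(x,y)(u^q-u_r^q)\,dy\ge0$ for $x\in D_r$;
\item[$(iii)$] $u_r\not\equiv u$ on each component of $D_r\cap\{u_r>0\}$.
\end{itemize}
Then $u_r\le u$ and $V_r\le V$ in $D_r$ for all $0<r\le r_1$.
\end{lem}
\begin{proof}
Constants in this proof may depend on $u$, but not on $r$. Let $S_r=\{x\in D_r:u_r>u\}$ and $w=(u_r-u)\mathbf 1_{S_r}$. By $(i)$, $w$ is Lipschitz and belongs to $H^1_0(\Om)$. On $S_r$ we have $cd\le u<u_r\le M$, by Hopf's lemma. As $q>1$, this gives
\[
u_r^{q-1}-u^{q-1}\le C(1+u^{q-2})w\le Cw/d\quad\text{in }S_r.
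\]
By \eqref{kel2} and $(ii)$,
\begin{equation}\label{VV}
V_r-V\le CI[w]\quad\text{in }D_r.
\end{equation}
Hence $-\Delta w\le CI[w]+Cw/d$ in $S_r$, by \eqref{kel1}. Test with $(w-s)^+$ and let $s\downarrow0$. The inequalities of Young, Hardy and Sobolev give
\[
\|\nabla w\|_2^2\le C\|w\|_2\|\nabla w\|_2\le C|S_r|^{1/n}\|\nabla w\|_2^2.
\]
So $S_r$ is empty whenever its measure is small.

As $r\downarrow0$ we have $u_r(x)\to0$ for $x\ne0$, so $|S_r|\to0$. Let $\bar r>0$ be the largest number in $(0,r_1]$ such that $S_r=\emptyset$ for all $r\le\bar r$. By \eqref{VV}, $V_r\le V$ in $D_r$ for these $r$. Thus $u-u_{\bar r}$ is nonnegative and superharmonic in $D_{\bar r}\cap\{u_{\bar r}>0\}$. By $(iii)$, it is positive in all of $D_{\bar r}$. If $\bar r<r_1$, dominated convergence gives $|S_r|\to0$ as $r\downarrow\bar r$, which contradicts the choice of $\bar r$.
\end{proof}

We apply the lemma first with centers outside $\Om$.

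\begin{lem}\label{bdry}
There are $\delta,C>0$, depending only on $n,\mu,\Om$, with the following property. If $x_0\in\partial\Om$ and $x_s=x_0-s\nu(x_0)$, then
\[
u(x_s)\le Cu(x_{s'}),\qquad f(x_s)\le Cf(x_{s'})\qquad\text{for }0<s<s'\le\delta.
\]
\end{lem}
\begin{proof}
Let $z=x_0+\delta\nu(x_0)$ with $\delta$ small, so that $\dist(z,\Om)=\delta$. Suppose a ray from $z$ meets $\overline\Om$ at distance $s\le2\delta$. Along this segment the signed distance to $\partial\Om$ increases by at least $\delta$, so its derivative is at least $\frac12$ somewhere. Its gradient oscillates by $O(\delta)$ in $B_{4\delta}(z)$. Therefore the ray lies in $\Om$ at all distances in $(s,4\delta]$.

Take $z$ as the origin, $D=\Om$ and $r_1=2\delta$. If $r\le r_1$, $|x|>r$ and $x^r\in\overline\Om$, then $|x^r|<|x|\le4\delta$, and so $x\in\Om$. Thus $u_r=0$ outside $\Om\cup\overline B_r$, which gives $(i)$ and $(ii)$. Moving radially outward from a point of $D_r\cap\{u_r>0\}$, we reach a first point with $x^r\in\partial\Om$. There $u_r=0<u$, which gives $(iii)$. Lemma \ref{sph} with $r^2=(\delta+s)(\delta+s')$ now yields $u(x_s)\le2^{\frac{n-2}2}u(x_{s'})$ and $V(x_s)\le2^{\frac\mu2}V(x_{s'})$.
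\end{proof}

\subsection{A universal $L^1$ bound}
\begin{Prop}\label{L1}
Every solution satisfies $\int_\Om f\le CM\la^{2-n}$, with $C=C(n,\mu,\Om)$.
\end{Prop}
\begin{proof}
Let $m=\min_{\{d\ge\delta/2\}}u$. Since $G\ge c$ on $\{d\ge\delta/2\}^2$, Lemma \ref{bdry} gives
\begin{equation}\label{fm}
\int_\Om f\le C\int_{\{d\ge\delta/2\}}f\le Cm.
\end{equation}
The same lemma gives a point $\bar x$ with $d(\bar x)\ge\delta$ and $u(\bar x)\ge cM$.

Let $a=\delta/8$, and take any $z\in B_a(\bar x)$ as the origin. Then $u\ge m$ in $B_{3a}$. We check the hypotheses of Lemma \ref{sph} for
\[
D=B_a,\qquad r_1=\eta a\,(m/M)^{\frac1{n-2}},
\]
where $\eta=\eta(n,\mu)\le\frac12$ is small. For $r\le r_1$ and $|y|\ge a$,
\[
u_r(y)\le(r/|y|)^{n-2}M\le\eta^{n-2}m\,(a/|y|)^{n-2}<m.
\]
This gives $(i)$ and $(iii)$. It also shows that the integrand in $(ii)$ is positive for $a\le|y|\le2a$. For $r<|x|<a$ and $|y|\ge2a$, formula \eqref{kr} gives
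\[
k_r(x,y)\approx\beta(x)|y|^{-\mu},\qquad\beta(x)=\min\{1,|x|^2/r^2-1\},
\]
with constants depending only on $\mu$. Using $u\ge m$ in $B_{3a}\setminus B_{2a}$ and \eqref{expo}, we get
\[
\int_{|y|\ge2a}k_r(x,y)(u^q-u_r^q)\,dy\ge\beta(x)\,m^qa^{n-\mu}(c-C\eta^n)\ge0
\]
for small $\eta$. Hence $(ii)$ holds, and $u_r\le u$ in $B_a(z)\setminus B_r(z)$ for all $r\le r_1$.

Given $x$ with $0<|x-\bar x|\le r_1/2$, choose
\[
z=\bar x-\frac{r_1}2\,\frac{x-\bar x}{|x-\bar x|},\qquad r^2=|\bar x-z|\,|x-z|.
\]
The inversion in $\partial B_r(z)$ maps $x$ to $\bar x$, so $u(x)\ge2^{-\frac{n-2}2}u(\bar x)\ge cM$. Consequently $V\ge cM^qr_1^{n-\mu}$ in $B_{r_1/2}(\bar x)$. With \eqref{fm},
\[
cM^{2q-1}r_1^{2n-\mu}\le\int_\Om f\le Cm\le CMr_1^{n-2}.
\]
Since $M^{2q-2}=\la^{n+2-\mu}$, the outer terms give $r_1\le C/\la$. Inserting this on the right proves the claim.
\end{proof}

\subsection{The decay estimate}
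\begin{Prop}\label{decay}
Let $\ep\to0$ and $M\to\infty$. Along a subsequence there are $k\ge1$ and local maximum points $x_1,\dots,x_k$ of $u$ such that $d(x_i)\ge\delta/2$ and $\la|x_i-x_j|\to\infty$ for $i\ne j$, with the following properties. If $M_i=u(x_i)$ and $\la_i=\la(M_i)$, then $M_i/M$ has a positive limit and
\begin{equation}\label{conv}
M_i^{-1}u(x_i+y/\la_i)\to U(y)\quad\text{in }C^2_{loc}(\R^n).
\end{equation}
Moreover, with $\rho(x)=1+\la\min_i|x-x_i|$,
\begin{equation}\label{dec}
u\le CM\rho^{2-n},\qquad u^q\le CM^q\rho^{-n-\sigma},\qquad f\le CM\la^2\rho^{-n-\sigma}.
\end{equation}
\end{Prop}
\begin{proof}
We use the elementary inequality
\begin{equation}\label{pot}
\int_{\R^n}\frac{\varphi(y')\,dy'}{|y-y'|^a}\le s^{-a}\|\varphi\|_1+C\|\varphi\|_1^{1-\frac an}\sup_{B_s(y)}\varphi^{\frac an}\qquad(\varphi\ge0,\ 0<a<n,\ s>0).
\end{equation}

\textbf{Step 1. Integral bounds.} Let $v(y)=M^{-1}u(y/\la)$ and $g=F(v)$. Then $0\le v\le1$ and $-\Delta v=g$ in $\la\Om$. Proposition \ref{L1} says that $\|g\|_1\le C$. The weak type estimate for Riesz potentials gives $|\{v>s\}|\le Cs^{-n/(n-2)}$. By \eqref{expo}, $\|v^q\|_1\le C$, and therefore $|\{I[v^q]>s\}|\le Cs^{-n/\mu}$.

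By \eqref{pot}, $I[v^q]$ and $g$ are bounded. So is $\nabla v$, by \eqref{pot} and the scale invariant bound $|\nabla_xG|\le C|x-y|^{1-n}$. Splitting $|y|^{-\mu}$ into an integrable function and a Lipschitz function, we see that $I[v^q]$ is uniformly Lipschitz too. Thus the functions
\[
\Theta=\max\big\{v^{\frac1{n-2}},\,I[v^q]^{\frac1\mu}\big\}
\]
are uniformly bounded and uniformly equicontinuous, and $|\{\Theta>s\}|\le Cs^{-n}$.

\textbf{Step 2. Decay.} By \eqref{expo}, $g+v^q\le C\Theta^{n+\sigma}$. Hence \eqref{pot}, with $a=n-2$ and with $a=\mu$, gives
\[
\Theta(y)\le\frac{C_0}s+C_0\sup_{B_s(y)}\Theta^{1+\sigma/n}.
\]
Fix $\theta_0\in(0,1]$ with $C_0\theta_0^{\sigma/n}\le\frac14$. The set $\Sigma=\{\Theta\ge\theta_0\}$ is nonempty. The function $\beta(s)=s\sup\{\Theta(y):\dist(y,\Sigma)\ge s\}$ satisfies
\[
\beta(2s)\le2C_0+\tfrac12\beta(s),\qquad\beta(0^+)=0.
\]
So $\beta\le4C_0$. By Step 1, a $1$-separated subset of $\Sigma$ has bounded cardinality. Along a subsequence, $\Sigma$ therefore lies within a bounded distance of points $y_1,\dots,y_k\in\Sigma$ with $|y_i-y_j|\to\infty$. It follows that
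\begin{equation}\label{Th}
\Theta(y)\le C\big(1+\min_i|y-y_i|\big)^{-1}.
\end{equation}

\textbf{Step 3. The limits.} If $v(y_i+\cdot)\to0$ locally uniformly, then \eqref{pot} gives $\Theta(y_i)\to0$, which is false. After moving $y_i$ by a bounded amount, we may thus assume $v(y_i)\ge c$. If $d(y_i/\la)<3\delta/4$ along a subsequence, Lemma \ref{bdry} gives segments of length $\la\delta/4$ on which $v\ge c$. This contradicts \eqref{Th}.

Since $g$ is uniformly H\"older continuous, $v(y_i+\cdot)\to v_i$ in $C^2_{loc}(\R^n)$. The bound $\|v^q\|_1\le C$ lets us pass to the limit in the Riesz potential. So $v_i$ is a positive solution of \eqref{limit} with $v_i\le C\langle y\rangle^{2-n}$. By Lemma \ref{known}$(a)$, it is a translate of a dilate of $U$. Its maximum is strict, so a further bounded move makes $y_i$ a local maximum point of $v$ and centers $v_i$ at the origin. With $x_i=y_i/\la$ we obtain \eqref{conv}, and \eqref{Th} gives \eqref{dec}.
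\end{proof}

\section{Estimates near the blow-up points}\label{S3}
\subsection{A Pohozaev-type identity}
Let $X\in C_c^\infty(\Om;\R^n)$ and $\cD_Xu=X\cdot\nabla u+\frac{n-2}{2n}(\dv X)u$. Give the kernels $G,H,\Phi,\cG$ the weight $a=n-2$, and $K$ the weight $a=\mu$. For each of these kernels $Q$ define
\[
Q_X(x,y)=\Big(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y+\frac a{2n}\big(\dv X(x)+\dv X(y)\big)\Big)Q(x,y).
\]
The kernel $H_X$ is smooth on $\overline\Om\times\overline\Om$. For $Q=\Phi$ and $Q=K$,
\begin{equation}\label{QX}
Q_X=aQ\Big(\frac{\dv X(x)+\dv X(y)}{2n}-\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big).
\end{equation}
For these two kernels, $|Q_X|\le CQ$. Also $Q_X=0$ on $B\times B$ whenever $X(x)=e+sx$ on a ball $B$, with $e\in\R^n$ and $s\in\R$.

\begin{lem}\label{poh}
Let $u\in C^2(\overline\Om)$ be positive in $\Om$ and zero on $\partial\Om$. Put $f=-\Delta u$, $h=u^q$ and
\[
\cP_X(u)=\iint G_Xff+\frac1q\iint K_Xhh+\frac{(n-2)\ep}{nq}\int(\dv X)F(u)u.
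\]
Then $\cP_X(u)=2\int(f-F(u))\,\cD_Xu$. In particular, $\cP_X(u)=0$ for solutions.
\end{lem}
\begin{proof}
From $u=G[f]$ and the symmetry of $G$ we get $2\int f\cD_Xu=\iint G_Xff$. Since $h\in C^1_c(\R^n)$,
\[
2\int I[h]\dv(hX)=-\iint\big(X(x)\cdot\nabla_xK+X(y)\cdot\nabla_yK\big)hh.
\]
Indeed, this is an integration by parts for the kernel $(|x-y|^2+s)^{-\mu/2}$, and we may let $s\downarrow0$ by dominated convergence. Now $u^{q-1}\cD_Xu=\frac1q\dv(hX)+(\frac{n-2}{2n}-\frac1q)h\dv X$. With \eqref{expo}, this gives
\begin{equation}\label{FD}
2\int F(u)\cD_Xu=-\frac1q\iint K_Xhh-\frac{(n-2)\ep}{nq}\int(\dv X)F(u)u,
\end{equation}
and the lemma follows.
\end{proof}

Formula \eqref{FD} does not require $X$ to have compact support. Taking $X=x-z$ and using Rellich's identity, we recover the usual identity for solutions:
\begin{equation}\label{global}
\int_{\partial\Om}(\partial_\nu u)^2\,(x-z)\cdot\nu=\frac{(n-2)\ep}q\int_\Om|\nabla u|^2.
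\end{equation}
In particular, there is no solution with $\ep=0$ in a star-shaped domain.

\subsection{Separation of the bubbles}
\begin{Prop}\label{sep}
In Proposition \ref{decay} we have $\ep\le C\la^{2-n}$. If $k\ge2$, then $\mu\ge n-2$ and $|x_i-x_j|\ge c$ for $i\ne j$.
\end{Prop}
\begin{proof}
If $k=1$, let $\ell=\delta/4$. If $k\ge2$, label the points so that $|x_1-x_2|$ is the least mutual distance, and let $\ell=\delta|x_1-x_2|/(4\operatorname{diam}\Om)$. Then $\Lambda=\la\ell\to\infty$. The points $z_j=(x_j-x_1)/\ell$ are $1$-separated, and $|z_2|$ is constant when $k\ge2$.

Fix $\tilde X\in C_c^\infty(B_{1/2};\R^n)$ with $\tilde X(z)=z$ in $B_{1/4}$. Let $X(x)=\ell\tilde X((x-x_1)/\ell)$, and put
\[
N=M^2\la^{2-n},\qquad\varphi(z)=M^{-1}\la^{n-2}\ell^nf(x_1+\ell z),\qquad\psi(z)=M^{-q}\la^n\ell^nh(x_1+\ell z).
\]
By \eqref{conv} and \eqref{dec}, $\varphi$ and $\psi$ satisfy the hypotheses of Lemma \ref{mass}, with positive masses $\alpha_j$ and $\beta_j$. That lemma and \eqref{QX} give
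\begin{align}
\iint\Phi_Xff&=N\Lambda^{2-n}\iint\Phi_{\tilde X}\varphi\varphi=N\Lambda^{2-n}\Big((n-2)\sum_{j\ge2}\alpha_1\alpha_j\Phi(0,z_j)+o(1)\Big),\notag\\
\iint K_Xhh&=N\Lambda^{-\mu}\iint K_{\tilde X}\psi\psi=N\Lambda^{-\mu}\Big(\mu\sum_{j\ge2}\beta_1\beta_jK(0,z_j)+o(1)\Big).\label{Kterm}
\end{align}
Similarly, $\int(\dv X)fu=N(nE+o(1))$. Both $X$ and $\dv X$ are bounded and supported in $\{d\ge\delta/4\}$. Hence $|H_X|\le C$, and
\[
\Big|\iint H_Xff\Big|\le C\|f\|_1^2\le CN\la^{2-n}.
\]
If $k\ge2$, the identity $\cP_X(u)=0$ therefore gives
\[
(\la\ell)^{2-n}+(\la\ell)^{-\mu}+\ep\le C\la^{2-n},
\]
which proves all three assertions.

If $k=1$, we improve \eqref{Kterm}. Since $K_X$ vanishes on $B_{\ell/4}(x_1)^2$, \eqref{dec} gives
\[
\Big|\iint K_Xhh\Big|\le C\int_{\Om\setminus B_{\ell/4}(x_1)}fu\le CN\la^{2-n-\sigma}.
\]
Again $\ep\le C\la^{2-n}$.
\end{proof}

In particular $M^\ep\to1$. Hence $\la^{n-2}/M^2\to1$, and $\ep M^2$ is bounded.

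\subsection{Concentrating sequences}\label{SS}
The following setting covers both solutions and approximate solutions. Let $k$ be admissible. Suppose we are given numbers $M\to\infty$, heights $M_i$ and points $x_i$ such that
\[
\ep M^2\to\kappa<\infty,\qquad AM/M_i\to t_i,\qquad x_i\to\xi_i,\qquad\ba=(t,\xi)\in\mathcal O_k.
\]
Here $M$ is only a normalizing parameter. Define $\la,\la_i,\rho$ as before. Then $\la^{n-2}/M^2\to1$, $\la_i^{n-2}/M_i^2\to1$, and $\rho^\ep\to1$ uniformly in $\Om$. Put
\[
W=M\rho^{2-n}d,\qquad Z=M\la^2\rho^{-n-2},\qquad\|w\|_*=\sup_\Om\frac{|w|}W,\qquad\|g\|_{**}=\sup_\Om\frac{|g|}{\rho Z}.
\]
We rescale functions and right-hand sides by
\[
w^{(i)}(y)=M_i^{-1}w(x_i+y/\la_i),\qquad g^{[i]}=\la_i^{-2}g^{(i)}.
\]
Convergence of rescaled functions means locally uniform convergence, for every $i$. We say that $u\in C^2(\overline\Om)$ \emph{concentrates at} $\ba$ if
\[
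u\approx W,\qquad|\Delta u|\le CZ,\qquad u^{(i)}\to U,\qquad(\Delta u)^{[i]}\to\Delta U.
\]
In that case $u^{(i)}\to U$ in $C^1_{loc}$ as well.

\begin{lem}\label{wt}
The following statements hold.
\begin{itemize}
\item[$(a)$] $F(W)\le CZ$ and $\|G[g]\|_*\le C\|g\|_{**}$.
\item[$(b)$] If $|g|\le CZ$ and $g^{[i]}\to0$, then $\|g\|_{**}\to0$.
\item[$(c)$] If $u\approx W$, then $|F'(u)w|\le C\|w\|_*Z$ and $|F''(u)[w,\tilde w]|\le C\|w\|_*\|\tilde w\|_*Z$. If also $u^{(i)}\to U$, then $F(u)^{[i]}\to-\Delta U$. If moreover $\|w\|_*\le C$ and $w^{(i)}\to w_i$, then $(F'(u)w)^{[i]}\to\cL w_i$.
\item[$(d)$] If $g$ is H\"older continuous, $0\le g\le CZ$ and $g^{[i]}\to-\Delta U$, then $G[g]$ concentrates at $\ba$. In particular, so does $\sum_iPU_i$.
\end{itemize}
\end{lem}
\begin{proof}
For $0<a<n<s$ we have $|y|^{-a}\ast\langle y\rangle^{-s}\le C\langle y\rangle^{-a}$. This gives $F(W)\le C\rho^\tau Z\le CZ$. It also gives $|G[g]|\le CM\rho^{2-n}$ when $\|g\|_{**}\le1$. In a fixed collar of $\partial\Om$, both $g$ and $G[g]$ are then $O(M\la^{2-n})$, and the boundary gradient estimate supplies the factor $d$. This proves $(a)$.

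For $(b)$, note that $|g|/(\rho Z)\le C/s$ on $\{\rho\ge s\}$, while this quotient tends to zero uniformly on $\{\rho\le s\}$.

The bounds in $(c)$ follow from $|w|\le C\|w\|_*u$ and $F(u)\le CZ$. The limits hold because the rescaled densities of the Riesz potentials are bounded in $L^1\cap L^\infty$ and converge locally uniformly.

For $(d)$, we have $G(x,y)\ge c\,d(x)|x-y|^{2-n}$ when $y$ stays in a compact subset of $\Om$. Integrating over the balls $B_{1/\la}(x_i)$ gives $G[g]\ge cW$. The upper bound is in $(a)$. Any limit of $G[g]^{(i)}$ is $O(U)$ and has the same Laplacian as $U$, so it equals $U$.
\end{proof}

Fix balls $\mathsf B_i\ni\xi_i$ such that the closed concentric balls of four times the radius are disjoint and lie in $\Om$. Let $\chi_i\in C_c^\infty(2\mathsf B_i)$ equal $1$ on $\mathsf B_i$, and set
\[
\cX=\Big\{\sum_i\chi_i(x)(e_i+s_ix):e_i\in\R^n,\ s_i\in\R\Big\}.
\]
The map
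\[
X\mapsto\widehat X(\ba)=\Big(\big(\tfrac{n-2}{2n}t_i\dv X(\xi_i)\big)_i,\big(X(\xi_i)\big)_i\Big)
\]
is an isomorphism from $\cX$ onto $\R^{k(n+1)}$. For $X\in\cX$ we have $\cG_X=-H_X$ on $\mathsf B_i\times\mathsf B_i$. Direct differentiation gives
\begin{equation}\label{Pi}
\Pi_X(\ba):=\sum_{i,j}t_it_j\cG_X(\xi_i,\xi_j)+\frac{(n-2)\kappa E}{np}\sum_i\dv X(\xi_i)=-2\,d\Psi_{k,\kappa}(\ba)\big[\widehat X(\ba)\big].
\end{equation}

\begin{lem}\label{lim}
If $u$ concentrates at $\ba$, then $Mu\to G_\ba$ in $L^1(\Om)$, and $M^2\cP_X(u)\to\Pi_X(\ba)$ for all $X\in\cX$.
\end{lem}
\begin{proof}
Let $f=-\Delta u$, $h=u^q$ and $A_0=\int U^p$. Lemma \ref{mass} applies with $\Lambda=\la$ and $z_i=x_i$ to the functions $Mf$, $\la^{\mu/2}h$ and $F(u)u$. By dominated convergence, their masses at $x_i$ are
\[
t_i,\qquad A_0(t_i/A)^{\frac\mu{n-2}},\qquad E,
\]
respectively. This gives the limit of $Mu=G[Mf]$, and the limits of the first and third terms of $M^2\cP_X(u)$.

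If $k=1$, the second term is at most $CM^2\int_{\Om\setminus\mathsf B_1}ZW=O(\la^{-2})$ in absolute value, because $K_X=0$ on $\mathsf B_1^2$. If $\mu>n-2$, it is $O(M^2\la^{-\mu})=o(1)$, by Lemma \ref{mass}.

If $\mu=n-2$, it tends to $\frac1p(A_0/A)^2\sum t_it_jK_X(\xi_i,\xi_j)$. In this case $I[U^p]=c_0U$ for a constant $c_0$, so $A=c_0A_0$. Comparing the two sides of $I[U^p]=c_0U$ at infinity gives $A_0K=c_0A\Phi$. Hence
\begin{equation}\label{KPhi}
(A_0/A)^2K=\Phi,
\end{equation}
and we obtain exactly the term $\frac1p\Phi_X$ of $\cG_X$.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{S4}
\subsection{Proof of Theorem \ref{T1}}
Let $M=M_\ep$. Since $M\le C\|F(u)\|_\infty\le CM^{2q-1}$, we have $M\ge c$. If $M$ stays bounded, elliptic estimates give the first alternative.

Suppose $M\to\infty$. Propositions \ref{decay} and \ref{sep} place us in the setting of Section \ref{SS}, with $k$ admissible. By \eqref{dec} and the boundary gradient estimate, $u\le CW$. So $F(u)\le CZ$, and $u$ concentrates at $\ba$ by \eqref{conv} and Lemma \ref{wt}$(d)$.

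We have $\int|\nabla u|^2=\int F(u)u\to kE$. By \eqref{conv}, each neighborhood of $\xi_i$ carries energy at least $E-o(1)$. Also $M\Delta u\to0$ uniformly away from the points $\xi_i$. Together with Lemma \ref{lim} and elliptic estimates, this proves $(a)$. Lemma \ref{wt} gives
\[
\Big\|u-\sum_iPU_i\Big\|_*\le C\Big\|\Delta u-\sum_i\Delta U_i\Big\|_{**}\to0,\qquad\sum_iPU_i\approx W,
\]
which proves $(b)$.

By Lemmas \ref{poh} and \ref{lim}, $\Pi_X(\ba)=0$ for all $X\in\cX$. So $\ba$ is a critical point of $\Psi_{k,\kappa}$, by \eqref{Pi}. For $k=1$ this means
\begin{equation}\label{one}
\nabla R(\xi_1)=0,\qquad t_1^2R(\xi_1)=\kappa E/p,
\end{equation}
and therefore $\kappa>0$. If $\Om$ is star-shaped about $z$, multiply \eqref{global} by $M^2$. In the limit, Hopf's lemma gives
\[
\frac{(n-2)kE}p\,\kappa=\int_{\partial\Om}(\partial_\nu G_\ba)^2(x-z)\cdot\nu>0.
\]
This proves $(c)$.

The first case of $(d)$ is contained in Proposition \ref{sep}. For convex $\Om$ we adapt the argument of \cite{GT}. Let $z$ be the minimum point of $R$. By Lemma \ref{robin}, $(x-z)\cdot\nabla R(x)\ge0$. For $s\ge1$, the domain $z+s^{-1}(\Om-z)$ is contained in $\Om$. Comparing Green functions gives, for $x\ne y$ and $s$ close to $1$,
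\[
s^{n-2}G\big(z+s(x-z),z+s(y-z)\big)\le G(x,y).
\]
For $\Phi$ equality holds. Differentiating at $s=1$, we get
\[
\big((x-z)\cdot\nabla_x+(y-z)\cdot\nabla_y\big)\cG\le-(n-2)\cG<0.
\]
Thus $\sum_i(\xi_i-z)\cdot\nabla_{\xi_i}\Psi_{k,\kappa}>0$ if $k\ge2$, and there is no critical point.

Finally, the energy is bounded in both alternatives. The uniform $H_0^1$ bound follows by contradiction.\qed

\subsection{Proof of Theorem \ref{T2}}
At a solution, the quotient \eqref{quot} equals $(\int|\nabla u|^2)^{1-1/q}$. Testing with fixed functions in $C_c^\infty(\Om)$ shows that least energy solutions satisfy $(i)$. Under $(i)$, a $C^2$ limit would attain $C_{HLS}$, which is impossible. Under $(iii)$, such a limit is excluded by \eqref{global}. So blow-up occurs in all three cases, and $k=1$ by Theorem \ref{T1}$(a)$ or $(d)$.

By \eqref{dec}, a global maximum point lies within $C/\la$ of $x_1$. By \eqref{conv}, $x_1$ is the only critical point in that region. Hence $M_1=M$ and $t_1=A$. The three limits now follow from \eqref{one}.

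Let $u$ be a least energy solution and $f=F(u)$. Put $\cN(\varphi)=(\int I[\varphi^q]\varphi^q)^{1/(2q)}$ for $\varphi\ge0$. H\"older's inequality and the positive definiteness of $K$ give
\begin{equation}\label{dual}
\int f\varphi\le\Big(\int I[u^q]u^q\Big)^{1-\frac1q}\Big(\int I[u^q]\varphi^q\Big)^{\frac1q}\le\cN(u)^{2q-1}\cN(\varphi).
\end{equation}
Fix any point $x_0+e\in\Om$, and a ball $B$ centered at $x_0$ such that $\overline B$ and $\overline B+e$ lie in $\Om$. Let $f_1=f\mathbf 1_B$, $\tilde f=f_1(\cdot-e)$ and $\tilde u=G[\tilde f]$. We use \eqref{dual}, the translation invariance of $\cN$, the minimality of $u$, and $\cN(u)^{2q}=\|\nabla u\|_2^2$. They give
\[
\|\nabla\tilde u\|_2^2=\int\tilde f\tilde u\le\cN(u)^{2q-1}\cN(\tilde u)\le\|\nabla u\|_2\|\nabla\tilde u\|_2.
\]
Therefore
\[
\iint G\tilde f\tilde f\le\iint Gff\le\iint Gf_1f_1+2\int_{\Om\setminus B}fu.
\]
The last integral is $O(M^{-2}\la^{-2})$, and the contributions of $\Phi$ to the two ends are equal. Multiplying by $M^2$ and using Lemma \ref{mass}, we obtain $-A^2R(x_0+e)\le-A^2R(x_0)$.\qed

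\subsection{Proof of Theorem \ref{T3}}
Let $v=u^{(1)}$, $\Om_\ep=\la(\Om-x_\ep)$ and $\gamma=\|v-U\|_{L^\infty(\Om_\ep)}+\la^{2-n}$. Then $|v-U|\le C\gamma$ in all of $\R^n$. We may assume $\la^{2-n}/\gamma\to\beta\in[0,1]$, so that $\ep/\gamma\to\beta\kappa$.

Let $H_\ep$ be harmonic in $\Om_\ep$ with boundary values $\la^{n-2}U$. By the maximum principle,
\[
H_\ep(y)=AH(x_\ep,x_\ep+y/\la)+O(\la^{-2}).
\]
The function $\varphi=\gamma^{-1}(v-U+\la^{2-n}H_\ep)$ vanishes on $\partial\Om_\ep$ and satisfies
\[
-\Delta\varphi=\gamma^{-1}\big(F(v)-F(U)\big)+\gamma^{-1}\big(F(U)+\Delta U\big).
\]
Since $0\le v\le CU$, we have $|v^a-U^a|\le CU^{a-1}|v-U|$ for $a=q$ and $a=q-1$. For small $\ep$, \eqref{expo} then gives
\[
|F(v)-F(U)|\le C\gamma\big(I[U^{q-1}]U^{q-1}+I[U^q]U^{q-2}\big)\le C\gamma\langle y\rangle^{-3}.
\]
Here we used $I[U^{q-1}]\le C\langle y\rangle^{-\min\{\mu,2-\tau\}}\log(2+|y|)$. The mean value theorem in the exponent gives $|F(U)+\Delta U|\le C\ep\langle y\rangle^{-3}$.

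By Green's representation, $|\varphi|\le C\langle y\rangle^{-1/2}$. Hence $\varphi$ converges, in $C^1_{loc}$ and uniformly on $\Om_\ep$, to a function $\varphi_\infty$ which vanishes at infinity. It satisfies $\varphi_\infty(0)=\beta AR(x_0)$, $\nabla\varphi_\infty(0)=0$ and
\[
-\Delta\varphi_\infty=\cL\big(\varphi_\infty-\beta AR(x_0)\big)-\beta\kappa\big(I[U^p\log U]+I[U^p]\log U\big)U^{p-1}.
\]
A linear combination of $Y_0,\dots,Y_n$ whose value and gradient vanish at $0$ is zero. So if $\beta=0$, Lemma \ref{known}$(b)$ gives $\varphi_\infty=0$. Then $\|v-U\|_{L^\infty(\Om_\ep)}+\la^{2-n}=o(\gamma)$, which is absurd. Thus $\beta>0$, and the expansion holds with $\phi_0=\varphi_\infty/\beta$. Uniqueness of $\phi_0$ follows from Lemma \ref{known}$(b)$ in the same way.\qed

\section{Proof of Theorem \ref{T4}}\label{S5}
We use the notation of Section \ref{SS} with $M=\ep^{-1/2}$ and $\kappa=1$.

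\subsection{Existence}
Denote the given critical point by $\ba^0$, and center the balls $\mathsf B_i$ at its points $\xi_i^0$. Let $\mathcal B\subset\mathcal O_k$ be a small closed ball around $\ba^0$ which contains no other critical point. For $\ba=(t,\xi)\in\mathcal B$ put
\[
x_i=\xi_i,\qquad M_i=AM/t_i,\qquad U_\ba=\sum_iPU_i.
\]
Lemmas \ref{wt} and \ref{lim} apply along every convergent sequence in $\mathcal B$, so their conclusions are uniform in $\ba$. Choose $\psi_0,\dots,\psi_n\in C_c^\infty(\R^n)$ with $\int\psi_lY_m=\delta_{lm}$, and define $\psi_{il}$ by $\psi_{il}^{[i]}=\psi_l$. Let $\mathcal C$ be the Banach space of $w\in C(\overline\Om)$ with $w/d$ bounded.

\begin{lem}\label{lin}
For small $\ep$, $\ba\in\mathcal B$ and $g\in L^\infty(\Om)$, there is a unique $(w,\mathbf c)\in\mathcal C\times\R^{k(n+1)}$ with
\[
w=G\Big[F'(U_\ba)w+\sum_{i,l}c_{il}\psi_{il}+g\Big],\qquad\int\psi_{il}w=0\quad\text{for all }i,l.
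\]
It satisfies $\|w\|_*+|\mathbf c|\le C\|g\|_{**}$.
\end{lem}
\begin{proof}
Suppose the estimate fails. Then there is a sequence $\ep\to0$ with $\|w\|_*+|\mathbf c|=1$ and $\|g\|_{**}\to0$. By Lemma \ref{wt}$(c)$ and interior estimates, $c_{il}\to\bar c_{il}$ and $w^{(i)}\to w_i$, where
\[
-\Delta w_i=\cL w_i+\sum_l\bar c_{il}\psi_l,\qquad|w_i|\le CU,\qquad\int\psi_lw_i=0.
\]
The right-hand side of the equation is $O(\langle y\rangle^{-n-2})$, so $\nabla w_i=O(\langle y\rangle^{1-n})$. We may therefore test with $Y_m$. Since $\cL$ is symmetric and $-\Delta Y_m=\cL Y_m$, we get $\bar c_{im}=0$. Lemma \ref{known}$(b)$ and the orthogonality conditions then give $w_i=0$. By Lemma \ref{wt}, $\|F'(U_\ba)w\|_{**}\to0$ and so $\|w\|_*\to0$, a contradiction.

For fixed $\ep$, the map $F'(U_\ba):\mathcal C\to L^\infty$ is bounded and $G:L^\infty\to\mathcal C$ is compact. The Fredholm alternative on $\mathcal C\times\R^{k(n+1)}$ gives existence.
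\end{proof}

Apply the lemma with
\[
g=\big(F(U_\ba)+\Delta U_\ba\big)+\big(F(U_\ba+w)-F(U_\ba)-F'(U_\ba)w\big).
\]
By Lemma \ref{wt}, the first bracket is $o(1)$ in $\|\cdot\|_{**}$. On $\{\|w\|_*\le\eta\}$ with $\eta$ small we have $U_\ba+w\approx W$, so the second bracket has Lipschitz constant $O(\eta)$ there. The contraction principle gives $u=U_\ba+w$ and $\mathbf c$ such that
\begin{equation}\label{proj}
-\Delta u=F(u)+\sum_{i,l}c_{il}\psi_{il},\qquad\|w\|_*+|\mathbf c|\to0\quad\text{uniformly in }\ba\in\mathcal B.
\end{equation}
For fixed $\ep$, the data of the fixed point problem depend continuously on $\ba$, and hence so does $(w,\mathbf c)$. By Schauder theory, $u\in C^2(\overline\Om)$. By \eqref{proj} and Lemma \ref{wt}$(c)$, $u$ concentrates along every convergent sequence of parameters.

Lemma \ref{lim} shows that the continuous maps $\ba\mapsto(X\mapsto\ep^{-1}\cP_X(u))$ from $\mathcal B$ to $\cX^*$ converge uniformly to $\Pi$. By \eqref{Pi}, $\ba^0$ is the only zero of $\Pi$ in $\mathcal B$, and it is nondegenerate. Brouwer's degree gives $\ba_\ep\to\ba^0$ at which $\cP_X(u)=0$ for all $X\in\cX$. By Lemma \ref{poh}, at these parameters
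\[
\sum_{i,l}c_{il}\int\psi_{il}\,\cD_Xu=0\qquad\text{for all }X\in\cX.
\]
For $X=\chi_j\,(x-x_j)$ the integrals tend to $\delta_{ij}\delta_{l0}$. For $X=\la_j^{-1}\chi_je_m$, with $e_m$ the $m$-th coordinate vector, they tend to $\delta_{ij}\delta_{lm}$. Hence $\mathbf c=0$ for small $\ep$, and $u$ solves \eqref{P}. By Lemma \ref{lim}, $\ep^{-1/2}u\to G_{\ba^0}$.

\subsection{Uniqueness}
Now let $\ba$ denote the critical point. Suppose that $u\ne\tilde u$ are solutions along the same sequence $\ep\to0$, and that $\ep^{-1/2}u$ and $\ep^{-1/2}\tilde u$ both tend to $G_\ba$ in $L^1$. This excludes the first alternative of Theorem \ref{T1}, as well as $\kappa=0$. By the proof of that theorem, both sequences concentrate at $\ba$ with $M=\ep^{-1/2}$, around local maximum points $x_i$ and $\tilde x_i$. Weights and rescalings below refer to $u$.

\textbf{Step 1. Aligning the maxima.} Let
\[
T(x)=x+\sum_i\chi_i(x)(\tilde x_i-x_i),\qquad J=\det DT.
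\]
This is a diffeomorphism of $\overline\Om$, and a translation on each $\mathsf B_i$. Put $f=F(u)$, $h=u^q$ and
\[
\bar u=\tilde u\circ T,\qquad\bar f=J\,F(\tilde u)\circ T,\qquad\bar h=J\bar u^q.
\]
Then $\bar u\approx W$ and $\bar u^{(i)}\to U$. Set $\gamma_0=\sum_i|\tilde x_i-x_i|$ and $\gamma=\|\bar u-u\|_*+\gamma_0>0$. Define
\[
w=\frac{\bar u-u}\gamma,\qquad\dot f=\frac{\bar f-f}\gamma,\qquad\dot h=\frac{\bar h-h}\gamma,\qquad\eta_i=\lim\frac{\tilde x_i-x_i}\gamma.
\]
By construction,
\begin{equation}\label{norm}
\|w\|_*+\gamma_0/\gamma=1.
\end{equation}

\textbf{Step 2. The limits at the bubbles.} A change of variables gives
\[
\bar f(x)-F(\bar u)(x)=\bar u^{q-1}(x)\int\big(J(x)J(y)K(Tx,Ty)-K(x,y)\big)\bar u^q(y)\,dy.
\]
The kernel is $O(\gamma_0K)$ and vanishes on each $\mathsf B_i\times\mathsf B_i$. Therefore
\[
\dot f=\int_0^1F'\big(u+s(\bar u-u)\big)w\,ds+g,\qquad|g|\le CZ,\qquad g^{[i]}\to0.
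\]
In particular $|\dot f|\le CZ$. Similarly $|\dot h|\le CW^q$.

In $\mathsf B_i$ we have $-\Delta w=\dot f$. So $w^{(i)}\to w_i$ in $C^1_{loc}$, where $|w_i|\le CU$, and $\dot f^{[i]}\to\cL w_i=-\Delta w_i$. Since $\nabla w(x_i)=0$, Lemma \ref{known}$(b)$ gives $w_i=c_iY_0$. By scaling,
\[
\int\cL Y_0=-\frac{n-2}2A,\qquad p\int U^{p-1}Y_0=-\frac\mu2A_0,\qquad\int\nabla U\cdot\nabla Y_0=0.
\]
Consequently, in the sense of Lemma \ref{mass}:
\begin{itemize}
\item $M\dot f$ has mass $s_i:=-\frac{n-2}2c_it_i$ at $x_i$;
\item $\la^{\mu/2}\dot h$ has a finite mass at $x_i$, equal to $A_0s_i/A$ when $\mu=n-2$;
\item $\dot f\bar u+fw$ has mass zero at $x_i$.
\end{itemize}

\textbf{Step 3. Subtracting the Pohozaev identities.} Fix $X\in\cX$. For a kernel $Q$ write $\dot Q=\gamma^{-1}(Q(Tx,Ty)-Q(x,y))$. Changing variables in $\cP_X(\tilde u)$, we obtain
\begin{align*}
0=\frac{\cP_X(\tilde u)-\cP_X(u)}{\ep\gamma}
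={}&M^2\iint\dot G_X\bar f\bar f+M^2\iint G_X\dot f(\bar f+f)\\
&+\frac{M^2}q\iint\dot K_X\bar h\bar h+\frac{M^2}q\iint K_X\dot h(\bar h+h)\\
&+\frac{n-2}{nq}\int\Big(\frac{(\dv X)\circ T-\dv X}\gamma\,\bar f\bar u+(\dv X)(\dot f\bar u+fw)\Big).
\end{align*}
The third line tends to zero. Indeed, the difference quotient is bounded and vanishes near the points $\xi_i$, and the last factor has mass zero.

By Lemma \ref{ker}, $|\dot G_X|\le C\Phi$ and $|\dot K_X|\le CK$. Near each $(\xi_i,\xi_j)$, the kernels $G_X$ and $K_X$ are smooth. There $\dot G_X$ and $\dot K_X$ converge smoothly to their derivatives in the direction $(\eta_i,\eta_j)$. So Lemma \ref{mass} applies to the first two lines.

The second line is handled as in Lemma \ref{lim}. For $k=1$ it is $O(\la^{-2})$, since both kernels vanish near $(\xi_1,\xi_1)$ and are $O(K)$. For $\mu>n-2$ it is $O(M^2\la^{-\mu})$. For $\mu=n-2$ we use \eqref{KPhi}. In all cases the limit reads
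\[
\sum_{i,j}\big(s_it_j+t_is_j+t_it_j(\eta_i\cdot\nabla_x+\eta_j\cdot\nabla_y)\big)\cG_X(\xi_i,\xi_j)=0.
\]
The left-hand side is $d\Pi_X(\ba)[s,\eta]$. Since $\ba$ is critical, \eqref{Pi} gives
\[
D^2\Psi_k(\ba)\big[\widehat X(\ba),(s,\eta)\big]=0\qquad\text{for all }X\in\cX.
\]
By nondegeneracy, $s=0$ and $\eta=0$.

\textbf{Step 4. Conclusion.} We have shown that $\gamma_0/\gamma\to0$ and $c_i=0$. Thus $\|\dot f\|_{**}\to0$, by Lemma \ref{wt}$(b)$. Green's representation for $u$ and $\tilde u$ gives
\[
w=G[\dot f]+\int\dot G(\cdot,y)\bar f(y)\,dy.
\]
By Lemmas \ref{wt}$(a)$ and \ref{ker}, $\|w\|_*\le C\|\dot f\|_{**}+C\gamma_0/\gamma\to0$. This contradicts \eqref{norm}.\qed

\section{Proof of Theorem \ref{T5}}\label{S6}
We begin with $(b)$. The difference $\Psi_{k,\kappa}(\sqrt\kappa\,t,\xi)-\kappa\Psi_k(t,\xi)$ is constant for $\kappa>0$. By \eqref{global} and Theorem \ref{T1}, every sequence of solutions with $\ep\to0^+$ therefore has a subsequence with $\ep^{-1/2}u\to G_\ba$. Here $\ba$ is a critical point of $\Psi_k$ for some admissible $k$. By Theorem \ref{T4}, $u=u_\ep^\ba$ eventually. Critical points which are distinct up to permutations give distinct functions $G_\ba$. It thus suffices to prove that there are finitely many of them.

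Suppose that $\ba_1,\ba_2,\dots$ are distinct critical points. Choose $\ep_j\to0$ so that
\[
\|\ep^{-1/2}u_\ep^{\ba_j}-G_{\ba_j}\|_1\le1/j\qquad\text{for all }\ep\le\ep_j.
\]
By the previous paragraph, $G_{\ba_j}\to G_\ba$ along a subsequence, for some critical point $\ba$. We may assume $G_{\ba_j}\ne G_\ba$. After decreasing $\ep_j$, we then have $u^{\ba_j}_{\ep_j}\ne u^\ba_{\ep_j}$ for all $j$. This contradicts the uniqueness in Theorem \ref{T4}.

The critical points of $\Psi_1$ are given by $\nabla R(\xi)=0$ and $t^2=E/(pR(\xi))$. At such a point the Hessian is $\operatorname{diag}(2R,\frac12t^2D^2R)$. This proves the last assertion of $(b)$.

If $\Om$ is convex, the proof of Theorem \ref{T1}$(d)$ shows that $\Psi_k$ has no critical point for $k\ge2$. By Lemma \ref{robin}, $\Psi_1$ has exactly one, and it is nondegenerate. So $(a)$ follows from $(b)$.

For $(c)$, let $\Om_0$ be the union of the unit balls centered at $jLe_1$, $1\le j\le k$. Its Green function vanishes between different balls. Restrict $\xi_j$ to the $j$-th ball. Then the function $\Psi_k$ of $\Om_0$ is a sum of $k$ copies of the function $\Psi_1$ of a ball, up to an error $O(L^{2-n})$ in $C^2_{loc}$. It therefore has a nondegenerate critical point when $L$ is large.

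Fix such an $L$. Let $\Om_s\supset\Om_0$ be a smooth bounded domain such that $\Om_s\setminus\Om_0$ lies within distance $s$ of the $e_1$-axis. For $y\in\Om_0$, the function $G_{\Om_s}(\cdot,y)-G_{\Om_0}(\cdot,y)$ is harmonic in $\Om_0$. Its boundary values lie between $0$ and $\Phi(\cdot,y)$, and vanish outside a set of area $O(s^{n-1})$. Hence $G_{\Om_s}-G_{\Om_0}\to0$ locally uniformly in $\Om_0\times\Om_0$ as $s\to0$. By harmonicity, all its derivatives tend to zero as well. The nondegenerate critical point persists for small $s$, and Theorem \ref{T4} applies.\qed

\appendix
\section{Technical lemmata}
Part $(a)$ of the first lemma is the classification theorem; see \cite{DY,GHPS} and, for the full range of $\mu$, \cite{Le1,Le2}. Part $(b)$ is the main theorem of \cite{LLTX}.

\begin{lem}\label{known}
Let $n\ge3$ and $0<\mu<n$.
\begin{itemize}
\item[$(a)$] Every positive classical solution of \eqref{limit} which is $O(\langle y\rangle^{2-n})$ has the form $aU(a^{\frac2{n-2}}(y-y_0))$, with $a>0$ and $y_0\in\R^n$.
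\item[$(b)$] Every bounded solution of $-\Delta w=\cL w$ in $\R^n$ which vanishes at infinity is a linear combination of $Y_0,\dots,Y_n$.
\end{itemize}
\end{lem}

In the next lemma, the points, the functions and the kernel may all vary along the sequence.

\begin{lem}\label{mass}
Let $\Lambda\to\infty$, and let $z_1,\dots,z_k$ have mutual distances at least $2r$, with $r>0$ fixed. Suppose that
\[
|\varphi(x)|+|\psi(x)|\le C\Lambda^n\big(1+\Lambda\min_i|x-z_i|\big)^{-n-\sigma},
\]
and that the masses $\alpha_i=\lim\int_{B_r(z_i)}\varphi$ and $\beta_i=\lim\int_{B_r(z_i)}\psi$ exist. Let $|Q(x,y)|\le C(1+|x-y|^{-a})$ with $0<a<n$. Assume that $Q$ is uniformly bounded and uniformly Lipschitz on each $B_r(z_i)\times B_r(z_j)$. Then
\[
\iint Q\varphi\psi=\sum_{i,j}\alpha_i\beta_jQ(z_i,z_j)+o(1).
\]
\end{lem}
\begin{proof}
Both functions are bounded in $L^1$. Outside $\bigcup_iB_r(z_i)$ they tend to zero in $L^1\cap L^\infty$, so that region contributes $o(1)$. On $B_r(z_i)\times B_r(z_j)$ we may replace $Q$ by $Q(z_i,z_j)$, because $\int_{B_r(z_i)}|x-z_i|(|\varphi|+|\psi|)\to0$.
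\end{proof}

\begin{lem}\label{ker}
Let $T=\mathrm{id}+\zeta$, where $\zeta$ is supported in $\bigcup_i2\mathsf B_i$ and $\theta=\|\zeta\|_{C^1}$ is small. For fixed $X\in\cX$ and $Q=\Phi$ or $K$,
\[
|Q(Tx,Ty)-Q(x,y)|+|Q_X(Tx,Ty)-Q_X(x,y)|\le C\theta\,Q(x,y).
\]
Moreover, $|G(Tx,Ty)-G(x,y)|\le C\theta\,G(x,y)$.
\end{lem}
\begin{proof}
Let $e=(x-y)/|x-y|$. Under $T$, each of $x$, $y$, $e$ and $\log|x-y|$ changes by $O(\theta)$. The last fraction in \eqref{QX} equals $\int_0^1e\cdot DX(y+s(x-y))e\,ds$, which is Lipschitz in $(x,y,e)$. This proves the first estimate.

For the second we may assume, by symmetry, that $y\in2\mathsf B_i$. If $x\in\bigcup_j3\mathsf B_j$, then $G\approx\Phi$ and $H$ is smooth, so the first estimate suffices. Otherwise $Tx=x$, and $G(x,\cdot)$ is positive and harmonic in $3\mathsf B_i$. Then $|\nabla_y\log G|\le C$ near $2\mathsf B_i$, which gives the claim.
\end{proof}

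The strict convexity of the Robin function of a convex domain is known; see \cite{CT} and \cite[Theorem 8.4]{Be}, and also \cite{LW}. We need it as a statement about the Hessian. We include a short proof by a second variation of the classical type \cite{GS}.

\begin{lem}\label{robin}
If $\Om$ is smooth, bounded and convex, then $D^2R$ is positive definite in $\Om$. Hence $R$ has exactly one critical point, which is a nondegenerate minimum.
\end{lem}
\begin{proof}
Fix $x\in\Om$ and a unit vector $e$. Let $\partial=e\cdot\nabla_x+e\cdot\nabla_y$, $g=G(x,\cdot)$, and $h_j=\partial^jH(x,\cdot)$ for $j=1,2$. The functions $h_j$ are harmonic, and $h_2(x)=\partial_e^2R(x)$. Since $\partial\Phi=0$, we have $h_j=-\partial^jG(x,\cdot)$ away from $x$. The $x$-derivatives of $G(x,y)$ vanish for $y\in\partial\Om$, so
\[
h_1=-\partial_eg,\qquad h_2=2\partial_eh_1+\partial_e^2g\qquad\text{on }\partial\Om.
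\]
On $\partial\Om$ write $e=e'+\nu_e\nu$ with $e'$ tangential. Let $\mathsf P=-\partial_\nu g>0$ be the Poisson kernel, and $\mathrm{II}\ge0$ the second fundamental form. From $\nabla g=-\mathsf P\nu$ and $\Delta g=0$ we get $h_1=\mathsf P\nu_e$ and
\begin{align*}
\partial_eh_1&=\nu_e\partial_\nu h_1+\nu_e\partial_{e'}\mathsf P+\mathsf P\,\mathrm{II}(e',e'),\\
\partial_e^2g&=-\mathsf P\,\mathrm{II}(e',e')-2\nu_e\partial_{e'}\mathsf P+\mathsf P\nu_e^2\operatorname{tr}\mathrm{II}.
\end{align*}
Poisson's formula now gives
\[
\partial_e^2R(x)=\int_{\partial\Om}\mathsf Ph_2=2\int_\Om|\nabla h_1|^2+\int_{\partial\Om}\mathsf P^2\big(\mathrm{II}(e',e')+\nu_e^2\operatorname{tr}\mathrm{II}\big).
\]
This is positive, since $h_1$ changes sign on $\partial\Om$. Finally, $R\to\infty$ at $\partial\Om$, so a minimum exists.
\end{proof}

\end{document}
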